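# The Approximability of Delegation with Costly Inspection

Claude

*Autonomous unpublished manuscript*

**Abstract.** In delegated choice with inspection cost (DCIC), a principal selects one of $n$ alternatives. She can pay $c_i$ to inspect the value $X_i$ of alternative $i$, and she can pay a fee to consult an informed but self-interested agent. Write the fee as $\alpha\,\mathbb E[\max_i(X_i-c_i)^+]$. Hajiaghayi, Krysta, Mahdavi and Shin gave a $3$-approximation for $\alpha=0$ and a $(3-4\alpha)/(1-2\alpha)$-approximation for $\alpha<1/2$. They left moderately large fees open.

We determine for which fixed $\alpha$ a constant ratio is possible. For $\alpha<1/2$ we improve the ratio to $(7-8\alpha)/(4-8\alpha)+\varepsilon$, which is $7/4+\varepsilon$ for costless delegation. For every rational $\alpha\in[1/2,1)$, we prove that DCIC is NP-hard to approximate within $n^{1-\varepsilon}$, even with three-point distributions. The exponent is optimal. The range is also optimal, since $\alpha\ge1$ admits a PTAS. Finally, we give a $3$-approximation for every fee when the distributions have two-point supports, or when the adversary may correlate the agent's utility for an alternative with its value.

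## 1 Introduction

A decision maker who consults an expert must allow for the expert's own interests. Kleinberg and Kleinberg (2018) showed that a threshold rule recovers half of the first-best value when the quality of a proposal can be verified for free. Hajiaghayi, Krysta, Mahdavi and Shin (2025), henceforth HKMS, introduced DCIC, in which both verification and consultation are costly. Without the agent, DCIC is Pandora's box problem with nonobligatory inspection (PNOI).

HKMS obtain constant approximations when the fee is small, and when it is so large that delegation offers little over PNOI. They ask what happens in between, and whether the general problem has a better approximation or a PTAS. We show that their threshold $\alpha=1/2$ is exactly where constant approximability ends, unless P = NP. Below it, we improve their ratio by combining direct inspection and delegation in one mechanism.

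Section 2 summarizes the results, Section 3 gives the model, and Section 4 proves the two main theorems. The remaining proof is in the appendix.

## 2 Our results and techniques

Let $W=\mathbb E[\max_i(X_i-c_i)^+]$ and let $c_{\rm Del}$ be the fee. As in HKMS, mechanisms are deterministic and are evaluated against the worst-case agent. The benchmark is the best such mechanism.

### 2.1 Costless and cheap delegation

**Theorem 1.** *Fix $\alpha\in[0,1/2)$ and $\varepsilon>0$. If $c_{\rm Del}\le\alpha W$, one can compute in polynomial time a mechanism with approximation ratio*
$$\frac{7-8\alpha}{4-8\alpha}+\varepsilon .$$
*In particular, costless delegation admits a $(7/4+\varepsilon)$-approximation.*

The principal inspects the alternatives that are cheap relative to their upside and delegates the others. To bound the optimum, we average over two agents with opposite preferences. If some other alternative can be obtained without inspecting $i$, one of these agents prefers it to $i$. This halves the contribution of $i$.

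### 2.2 Costly delegation

**Theorem 2.** *Fix a rational $\alpha\in[1/2,1)$ and $\varepsilon\in(0,1)$. Unless P = NP, no polynomial-time algorithm finds an $n^{1-\varepsilon}$-approximate mechanism on all instances with $c_{\rm Del}=\alpha W$. This holds even if every $X_i$ takes at most three values.*

The reduction reads only whether the mechanism delegates, so the representation of its policies is irrelevant. Selecting the alternative with the largest mean is an $n$-approximation, so the exponent is optimal. We obtain the following classification. Its last row follows from known results, as explained in Section 3.

| $\alpha=c_{\rm Del}/W$ | Polynomial-time approximability |
|---|---|
| $0\le\alpha<1/2$ | $1+\frac{3}{4(1-2\alpha)}+\varepsilon$, previously $2+\frac1{1-2\alpha}$ |
| $1/2\le\alpha<1$ | $n$ is achievable, and $n^{1-\varepsilon}$ is NP-hard |
| $\alpha\ge1$ | PTAS |

The hardness uses both three-point supports and the independence of the two parties' utilities. Changing either restores a constant ratio for all fees.

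**Proposition 3.** *For every $c_{\rm Del}\ge0$, there is a polynomial-time $3$-approximation in each of these settings:*

1. *Every $X_i$ takes at most two values.*
2. *The supports are arbitrary finite sets, and the worst case includes agents whose utility for $i$ depends on $X_i$.*

### 2.3 Related works

HKMS is the closest work. We use their single-proposal mechanism with inspection, and their observation that a run which does not inspect $i$ is unaffected by $X_i$. Lemma 5 is a variant of the threshold argument of Samuel-Cahn (1984), brought to delegation by Kleinberg and Kleinberg (2018).

Arsenis, Drosis and Kleinberg (2021) use an order and its reverse to improve prophet inequalities. We use such a pair on the adversary's side. Hardness of deterministic mechanism design in other models goes back to Conitzer and Sandholm (2002). For PNOI, see Doval (2018) and the results quoted below.

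## 3 Problem Setup

The values $X_i\ge0$ are independent and have finite supports. Their distributions and the costs $c_i,c_{\rm Del}\ge0$ are given explicitly by rational numbers. Put
$$Z_i=X_i-c_i,\qquad \mu_i=\mathbb E X_i,\qquad \mu=\max_i\mu_i,$$
and assume $\mu>0$.

A *policy* deterministically and adaptively inspects alternatives, then selects at most one, possibly uninspected. Let $A_i$ and $I_i$ indicate that $i$ is selected and inspected, respectively. Let $A_\perp$ indicate that nothing is selected. The principal's *payoff*, before any fee, is $\sum_i(X_iA_i-c_iI_i)$.

A mechanism either runs a policy directly, or pays $c_{\rm Del}$ and commits to a policy for each signal of the agent. The agent sees $X$ and his utilities $Y_i\ge0$, which are independent of $X$. He receives $Y_i$ if $i$ is selected and $0$ if nothing is. He best-responds, breaking ties in the principal's favor. Independence of $Y$ and $X$ is the convention of HKMS, Section 2, and Proposition 3 treats the dependent version.

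The *value* of a mechanism is its worst-case expected payoff. Let $\mathrm{DIR}$ and $\mathrm{DEL}$ be the optimal values of direct and delegating mechanisms, excluding the fee. Then
$$\mathrm{OPT}=\max\{\mathrm{DIR},\mathrm{DEL}-c_{\rm Del}\},\qquad \mu\le\mathrm{DIR}\le\mathrm{DEL}\le n\mu .$$
A mechanism is a $\rho$-approximation if its value, less any fee paid, is at least $\mathrm{OPT}/\rho$.

A *run* is the execution of one signal's policy on the realized $X$. An alternative is *attainable* if some run selects it. It is *attainable without $i$* if some such run does not inspect $i$. The latter property depends only on $X_{-i}$.

It suffices to consider agents who fix a strict order and choose the first attainable alternative. Such agents arise from distinct positive utilities. Conversely, given $Y=y$, take an order refining $y$. Every best response for that order is a best response for $y$, so tie-breaking makes $y$ at least as good for the principal.

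Given an order, call $i$ *blocked* if an earlier alternative is attainable without $i$. Let $G_i$ be the event that $i$ is attainable without $i$ and is not blocked.

**Observation 4.** *Both events depend only on $X_{-i}$. A blocked alternative is not selected. If $i$ is selected uninspected, then $G_i$ holds. On $G_i$, alternative $i$ is selected or inspected.*

For the last claim, the outcome on $G_i$ is $i$ or an earlier alternative, and every run selecting an earlier one inspects $i$.

We use three known results.

* **(F1)** $\mathrm{DEL}\le\mu+W$ (HKMS).
* **(F2)** A direct policy of value at least $(1-1/e)\mathrm{DIR}$ can be found and evaluated in polynomial time (Beyhaghi and Kleinberg, 2019).
* **(F3)** PNOI has a PTAS (Fu, Li and Liu, 2023; Beyhaghi and Cai, 2023).

If $c_{\rm Del}\ge W$, then (F1) gives $\mathrm{OPT}=\mathrm{DIR}$, and (F3) gives the last row of the table.

## 4 Main Results

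### 4.1 Warm-up

For $u\ge\mu_i$, define
$$h_i(u)=\max_{x\in\operatorname{supp}X_i}\frac{\mathbb E[(Z_i-u)\mathbf 1\{X_i>x\}]}{\Pr[X_i\le x]}.$$
This function is nonnegative, continuous, nonincreasing and piecewise linear. Fix a maximizing $x$, and call $i$ *eligible at level $u$* when $X_i>x$. Every event $F$ satisfies
$$\mathbb E[(Z_i-u)\mathbf 1_F]\le h_i(u)(1-\Pr F).\tag{1}$$
Indeed, $\mathbb E[(Z_i-u+h_i(u))\mathbf 1_F]$ is maximized by an upper set of values. The definition covers proper upper sets, and $u\ge\mu_i$ covers the whole support. In particular, $\mathbb E(Z_i-u)^+\le h_i(u)$.

For $R\subseteq[n]$, let $v(R)$ be the least $u\ge\max_{i\in R}\mu_i$ with $\sum_{i\in R}h_i(u)\le u$. Set $v(\emptyset)=0$. These numbers are computable in polynomial time.

**Lemma 5.** *There is a mechanism $M_R$, involving only $R$, of value at least $v(R)$. Moreover, $v([n])\ge W/2$.*

*Proof.* Let $v=v(R)$, with $R\neq\emptyset$. If $v$ is the largest mean in $R$, select that alternative uninspected.

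Otherwise $\sum_Rh_i(v)=v$. Let the agent propose one member of $R$, or nothing. Inspect the proposal and accept it if it is eligible at level $v$. Let $a_i$ be the probability of eligibility and $q=\prod_R(1-a_i)$. Under any order $\prec$ on $R$, the expected payoff is
$$(1-q)v+\sum_{i\in R}(1-a_i)h_i(v)\prod_{j\prec i}(1-a_j)\ \ge\ (1-q)v+q\sum_{i\in R}h_i(v)=v.$$
For $R=[n]$, we also have $W\le v+\sum_i\mathbb E(Z_i-v)^+\le2v$. ∎

The next lemma controls selection without inspection. Put $b_i(\tau)=\mathbb E\max\{X_i-\tau,-c_i\}$.

**Lemma 6.** *Let $\tau\ge u\ge\mu_i$ and $h=h_i(u)$. If $h\ge2c_i$ or $\tau\ge u+(2\mu_i-u)^+/4$, then*
$$b_i(\tau)\le\max\{h/2,\ h-c_i\}.$$

*Proof.* Write $c=c_i$, $F=\{X_i-\tau>-c\}$, $a=\Pr F$ and $y=\mathbb E[(X_i-u)\mathbf 1_F]$. Then
$$b_i(\tau)=y-c(1-a)-(\tau-u)a.$$
By (1), $y-ca\le(1-a)h$, so
$$b_i(\tau)\le h/2+(2a-1)(c-h/2).$$
This proves the claim if $h\ge2c$ or $a\le1/2$.

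Otherwise $a>1/2$, and we use
$$y-c(1-a)=\frac{1-a}{a}(y-ca)+\frac{2a-1}{a}\,y .$$
The first term is at most $(1-a)^2h/a\le h/2$. Since $y\le\mu_i-ua$, the second is at most $a(2-1/a)(\mu_i/a-u)$. If this is positive, then $2\mu_i>u$, and the AM–GM inequality bounds it by
$$a\frac{(2\mu_i-u)^2}{4\mu_i}\le a\frac{2\mu_i-u}{4}\le a(\tau-u).$$
Thus $b_i(\tau)\le h/2$. ∎

### 4.2 $(7/4+\varepsilon)$-approximation in the costless delegation setting

Fix a target $t\ge v([n])$ and write $h_i=h_i(t)$, so that $\sum_ih_i\le t$. Define
$$S=\{i:h_i>2c_i\},\qquad R=[n]\setminus S,\qquad v=v(R),$$
$$K=\sum_{i\in S}(h_i-c_i),\qquad C=\sum_{i\in S}c_i,\qquad H=\mathbb E\max\{v,\max_{i\in S}X_i\}.$$

**Lemma 7.** *We have*
$$\mathrm{DEL}\le t+\frac{(2v-t)^+}{4}+K+\frac12\sum_{i\in R}h_i,\tag{2}$$
$$\mathrm{DEL}\le H+\frac54v.\tag{3}$$

*Proof.* Fix a delegating mechanism. Let $\tau=t+(2v-t)^+/4$ and
$$\Psi_i=(X_i-\tau)A_i-c_iI_i-\tfrac12h_iA_\perp .$$
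Since $\sum_ih_i/2\le\tau$, the payoff is at most $\tau+\sum_i\Psi_i$. Lemma 6 applies with $u=t$ to every $i$, because $\mu_i\le v$ on $R$.

Average over an arbitrary order and its reverse. We claim that, given $X_{-i}$, the mean of $\Psi_i$ is at most $\max\{h_i/2,h_i-c_i\}$. There are three cases.

1. *Alternative $i$ is attainable without $i$.* In each order, either $i$ is blocked and $\Psi_i\le0$, or $G_i$ holds and $\Psi_i\le\max\{X_i-\tau,-c_i\}$. Apply Lemma 6.
2. *It is not, but another alternative is attainable without $i$.* Then $A_i\le I_i$, so $\Psi_i\le(Z_i-\tau)^+$. Also, $i$ is blocked in at least one of the orders. The mean is at most $h_i/2$.
3. *Nothing is attainable without $i$.* Every run that selects something inspects $i$, so $\Psi_i\le\max\{Z_i-\tau,-\min(c_i,h_i/2)\}$. If $c_i\le h_i/2$, the mean is at most $b_i(\tau)$. Otherwise, (1) with $F=\{Z_i-\tau>-h_i/2\}$ bounds it by $(h_i/2)(1-\Pr F)$.

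Summing over $i$ proves (2).

For (3), take any order and set $\tau=5v/4$. The payoff is at most
$$\max\{\tau,\max_{i\in S}X_i\}+\sum_{i\in R}\big((X_i-\tau)A_i-c_iI_i\big).$$
The first term has mean at most $H+v/4$. Given $X_{-i}$, the $i$th summand has mean at most $b_i(\tau)$ on $G_i$, and at most $\mathbb E(Z_i-\tau)^+$ off $G_i$. Both are at most $h_i(v)$, by Lemma 6 and (1). Finally, $\sum_Rh_i(v)\le v$. ∎

Say that $t$ *passes* if $K+v\ge t$ or $H-C\ge t$. This can be tested in polynomial time.

**Lemma 8.** *If $t$ passes, we can construct a mechanism of value at least $t$. Otherwise $\mathrm{DEL}\le7t/4$.*

*Proof.* Both constructions collect a signal for $M_R$, search $S$ without regard to that signal, and run $M_R$ if the search selects nothing. The search depends only on $X_S$. Conditional on being reached, $M_R$ therefore still yields at least $v$.

If $K+v\ge t$, inspect $S$ sequentially and select the first alternative eligible at level $t$. If $i$ is eligible with probability $a_i$, then
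$$\mathbb E[(X_i-t)\mathbf 1\{i\text{ eligible}\}]-c_i=(1-a_i)(h_i-c_i).$$
With $q=\prod_S(1-a_i)$, the value is thus at least $(1-q)t+qK+qv\ge t$.

If $H-C\ge t$, inspect all of $S$ and select its best member if that member's value exceeds $v$. The value is at least $H-C$.

Now suppose $t$ fails. From $K+C+\sum_Rh_i\le t$ and $K<t-v$, inequality (2) gives
$$\mathrm{DEL}\le2t+\frac{(2v-t)^+}{4}-\frac{v+C}{2}.$$
If $v+C\ge t/2$, this is at most $7t/4$, whether or not $2v\ge t$. If $v+C<t/2$, then (3) and $H<t+C$ give
$$\mathrm{DEL}<t+C+\tfrac54v\le\tfrac{13}8t.\qquad∎$$

*Proof of Theorem 1.* Start with $t_-=v([n])\ge\mu$ and $t_+=n\mu$. Test the midpoint, replacing $t_-$ if it passes and $t_+$ if it fails. We always hold a mechanism of value at least $t_-$, and always have $\mathrm{DEL}\le7t_+/4$. No monotonicity of the test is needed.

After $O(\log(n/\varepsilon'))$ steps, $V=t_-$ satisfies $V\ge W/2$ and $\mathrm{DEL}\le(7/4+\varepsilon')V$. Since $c_{\rm Del}\le2\alpha V$,
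$$\frac{\mathrm{DEL}-c_{\rm Del}}{V-c_{\rm Del}}\le1+\frac{3/4+\varepsilon'}{1-2\alpha}.$$
Use this mechanism if $V-c_{\rm Del}$ exceeds the value of the policy in (F2), and use that policy otherwise. As $e/(e-1)<7/4$, taking $\varepsilon'=(1-2\alpha)\varepsilon$ completes the proof. ∎

### 4.3 Inapproximability in the general setting

We reduce from 3-Partition, which is NP-complete in unary (Garey and Johnson, 1979). The input consists of positive integers $a_1,\dots,a_{3m}\in(B/4,B/2)$ with sum $mB$. The question is whether they split into $m$ groups of sum $B$.

Add $a_0=1$, and put $Q=mB+1$ and $a(T)=\sum_{k\in T}a_k$. A partition exists if and only if there is a chain
$$T^0\subseteq\dots\subseteq T^m\subseteq\{0,\dots,3m\},\qquad a(T^\ell)=\ell B+1.\tag{4}$$
We may assume that $Q$ is sufficiently large in terms of $\alpha$ and $\varepsilon$. All constants in asymptotic notation are absolute. Set
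$$\gamma=Q^{-10},\quad\delta=Q^{-20},\quad\eta=Q^{-30},\quad\kappa=Q^{-50},\quad N=4mQ^{\lceil200/\varepsilon\rceil}.$$

**The instance.** A *jackpot* is the value $N^3/2$, occurring with probability $N^{-4}$. It contributes $1/(2N)$ to a mean. There are four kinds of alternatives, and each has value $0$ except as listed.

| Kind | Number | Cost | Nonzero values |
|---|---|---|---|
| coin $k$ | $3m+1$ | $\gamma$ | $1/N$ ("heads") with probability $\kappa a_k$ |
| pad | $N'$ | $2$ | $3$ with probability $1/N$ |
| main $i$ | $N$ | $2$ | $2+z+\gamma$ with probability $p_i$; a jackpot |
| reserve | $N$ | $2$ | a jackpot |

The numbers $z\approx3/4$ and $N'$ are chosen below. A pad or main alternative is *live* if it takes its nonzero non-jackpot value.

The main alternatives form classes $0,\dots,m$. Class $m$ has $3N/4$ members, and each other class has $N/(4m)$. For $i$ in class $\ell$, set
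$$s_i=\ell B+1,\qquad w_i=1+(m-\ell)\delta,\qquad p_i=\frac{\eta w_i}{Ns_i}.$$
Thus $\sum_ip_i\le2\eta$. A *class order* lists the main alternatives by increasing class.

Accepting a live main alternative earns about $z$, but forfeits the jackpots that the agent ranks after it. We balance these effects so that a profit requires almost all main alternatives to be live and acceptable about equally often. The principal must then condition on sets of coins of the weights in (4). A second-order term forces these sets to be nested. The pads serve only to adjust $W$.

**The gain function.** Number the main alternatives $1,\dots,N$ in some order. Let $\beta_j=1-j/(2N)$, whose average is $\bar\beta=3/4-1/(4N)$. Given events $E_j$ determined by the coins and numbers $z_j\in[1/2,1]$, put $P_j=p_j\mathbf 1_{E_j}$ and
$$\Gamma=\mathbb E\sum_j(z_j-\beta_j)P_j\prod_{i<j}(1-P_i).\tag{5}$$
Define
$$d_j=\frac{w_j\Pr E_j}{\kappa s_j},\qquad d_{ij}=\frac{w_iw_j\Pr[E_i\cap E_j]}{\kappa s_is_j}\le2\min(d_i,d_j),\qquad\bar d=\frac1N\sum_jd_j.$$
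Expanding the product in (5) gives
$$\frac{\Gamma}{\eta\kappa}\le F_1+2\eta\bar d,\qquad\frac{\Gamma}{\eta\kappa}=F_1+\eta F_2+O(\eta^2\bar d),\tag{6}$$
where
$$F_1=\frac1N\sum_jd_j(z_j-\beta_j)=\frac1N\sum_jd_j(z_j-\bar\beta)-\frac1{4N^2}\sum_{i<j}(d_i-d_j),\tag{7}$$
$$F_2=\frac1{N^2}\sum_{i<j}(\beta_j-z_j)d_{ij}.$$

Let $F_1^*,F_2^*$ be these expressions in a class order, with $z_j=z$, $d_j=w_j$ and $d_{ij}=w_iw_j/s_j$. Choose $z$ so that
$$F_1^*+\eta F_2^*=\eta Q^{-5}.\tag{8}$$
The left side is affine in $z$ with slope $1+o(1)$, and it is $O(Q^{-19})$ at $\bar\beta$. Hence $z=\bar\beta+O(Q^{-19})$. This rational number is computable in polynomial time.

For a coin event $E$, let $T(E)$ be the set of $k$ such that $E$ contains the state in which only coin $k$ is heads. If $E$ excludes the all-tails state, then
$$\Pr E=\kappa\,a(T(E))+O(\kappa^2Q^2).\tag{9}$$

**Lemma 9.** *If a chain (4) exists, then $\mathrm{DEL}\ge1+Q^{-115}/2$ for every $N'$.*

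*Proof.* The agent has three kinds of signals.

* He may propose nothing.
* He may claim a jackpot, which is inspected and accepted if present.
* He may name a main alternative of class $\ell$ and a coin in $T^\ell$. Both are inspected, and the alternative is accepted if it is live and the coin is heads. The payoff is then $z$.

For $j$ in class $\ell$, let $E_j$ be the event that some coin in $T^\ell$ is heads, and let $z_j=z$. Put $P_j=0$ for reserves. The probability of any jackpot is $O(N^{-3})$. So, under any order of the main and reserve alternatives, the expected payoff is at least $\Phi-O(N^{-3})$, where
$$\Phi=\frac1{2N}\sum_j\mathbb E\prod_{i\prec j}(1-P_i)+z\Big(1-\mathbb E\prod_i(1-P_i)\Big).$$

By (9), $d_j=w_j+O(Q^{-48})$. Regard the reserves as class $m+1$, and suppose $i$ immediately precedes some $j$ of a smaller class. Then $\mathbb EP_i\le(1-2\eta)\mathbb EP_j$. Swapping them changes $\Phi$ by
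$$\frac1{2N}\mathbb E[\Pi\,(P_i-P_j)]\le0,$$
where $\Pi\in[1-2\eta,1]$ is the product over their predecessors. Thus $\Phi$ is minimized by a class order followed by the reserves.

In that order, $\Phi=1+\Gamma$. The events are nested, so $d_{ij}=w_iw_j/s_j+O(Q^{-48})$ for $i<j$. By (6) and (8),
$$\Gamma=\eta\kappa\big(\eta Q^{-5}+O(Q^{-48})\big)=(1+o(1))Q^{-115}.\qquad∎$$

For the converse, fix an arbitrary delegating mechanism. A pad or main alternative $i$ is *open* at a coin state if, when $i$ is live, some run selects it and inspects nothing outside $i$ and the coins.

For main $i$, let $E_i$ be the event that it is open, and let $T_i=T(E_i)$. Define
$$(x_i,z_i)=\begin{cases}(1/(\kappa s_i),\ z+\gamma)&\text{if }E_i\text{ contains all-tails},\\ (0,\ z-\gamma)&\text{if it does not, and }T_i=\emptyset,\\ (a(T_i)/s_i,\ z)&\text{otherwise.}\end{cases}$$
A run witnessing openness must see at least two heads in the second case, and at least one in the third. Otherwise the same run would occur at an excluded coin state. So if such a run inspects $i$, its payoff is at most $z_i$.

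**Lemma 10.** *If these $E_i,z_i$ give $\Gamma\le0$ in some order, then the mechanism has value at most $1$.*

*Proof.* Call a pad *unconditional* if, when it is live, some run selects it and inspects no other alternative. Put $z_i=1$ for these pads and $z_i=1-\gamma$ for the others.

Let the agent rank the coins first, then the unconditional pads, the other pads, the main alternatives in the given order, and finally the reserves. For every alternative $j$, let $\beta_j$ be the total jackpot mean of the alternatives after it. This extends our earlier notation.

Condition on the coin state. Let $J$ be the first alternative that is open and live. Let $j_0$ be the first alternative selected by some run that inspects only coins. Note that $j_0$ is now fixed. Either index is $\infty$ if there is no such alternative. Let $X_i'$ be $X_i$ with the jackpot replaced by $0$, and put $z_\infty=\beta_\infty=X'_\infty=0$. We claim that
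$$\mathbb E[\text{payoff}]\le1+\mathbb E[z_J-\beta_J].\tag{10}$$

Nothing after $\min(J,j_0)$ is selected, and $\{J\ge i\}$ is independent of $X_i$. So jackpots contribute at most $1-\mathbb E\beta_{\min(J,j_0)}$. The non-jackpot value of $j_0$ contributes at most $\Pr[J\ge j_0]\,\mathbb EX'_{j_0}$. The rest of the payoff is
$$U=\sum_{i<j_0}X_i'A_i-\sum_ic_iI_i.$$

Let $\chi$ indicate that a live alternative before $j_0$ is selected uninspected. Let $L$ count the non-live pads and main alternatives before $j_0$ that are selected or inspected. Then
$$U+L\le z_J\mathbf 1\{J<j_0\}+2\chi.\tag{11}$$
To see this, let $r$ be the number of non-coins inspected. If nothing before $j_0$ is selected, then $U+L\le-r$. Otherwise some $i<j_0$ is selected, so $r\ge1$, and there are four cases.

* If $i$ is a coin, a reserve, or otherwise not live, then $U+L\le1-r\le0$.
* If $i$ is live and uninspected, then $U+L\le3-r\le2$.
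* If $i$ is live and inspected and $r\ge2$, then $U+L\le2-r\le0$.
* If $i$ is live and inspected and $r=1$, then $i$ is open. Hence $i=J$, $L=0$ and $U\le z_J$.

Each pad or main alternative is live with probability at most $1/3$. By Observation 4, summing over those before $j_0$,
$$2\,\mathbb E\chi\le\tfrac23\sum_i\Pr G_i\le\mathbb EL.$$
Together with (11), this bounds the expected payoff by
$$1+\mathbb E[(z_J-\beta_J)\mathbf 1\{J<j_0\}]+\Pr[J\ge j_0]\,(\mathbb EX'_{j_0}-\beta_{j_0}).$$

Consider the event $J\ge j_0$. If $j_0$ is a reserve or $\infty$, then $\mathbb EX'_{j_0}-\beta_{j_0}\le0=z_J-\beta_J$. Otherwise
$$\mathbb EX'_{j_0}-\beta_{j_0}\le\tfrac12-\beta_{j_0}\le z_J-\beta_J.$$
The last step uses $\beta_{j_0}\ge1/2$ when $J=\infty$. It uses $z_J\ge1/2$ and $\beta_J\le\beta_{j_0}$ when $J<\infty$. This proves (10).

It remains to account for the pads. Let $q$ be the probability that no unconditional pad is live, which does not depend on the coins. Given the coins, let $\lambda$ be the probability that some other pad is open and live, and let $g$ be the sum inside the expectation in (5). Since $g\ge-2\eta\ge-\gamma$,
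$$\mathbb E[z_J-\beta_J]=q\big(-\gamma\lambda+(1-\lambda)g\big)\le qg.$$
Averaging over the coins bounds the value by $1+q\Gamma\le1$. ∎

**Lemma 11.** *If no chain (4) exists, then $\mathrm{DEL}\le1$ for every $N'$.*

*Proof.* Order the main alternatives by nonincreasing $d_i$. By Lemma 10, it suffices to derive a contradiction from $\Gamma>0$. Write
$$\Delta=\frac1{4N^2}\sum_{i<j}|d_i-d_j|.$$

*Step 1: almost every $x_i$ equals $1$.* Nonzero values of $x_i$ are at least $1/Q$. Distinct values differ by at least $Q^{-2}$ times the larger one, since $a(T_i)$ and $s_i$ are integers at most $Q$. Also, (9) and $\Pr[\text{all-tails}]\ge1-\kappa Q$ give
$$|d_i-x_i|=O(Q^{-19}x_i+Q^{-48}).$$
Consequently,
$$x_i\ne x_j\quad\Longrightarrow\quad|d_i-d_j|\ge\frac{x_i+x_j}{4Q^2}.\tag{12}$$

Let $n_j=|\{i:x_i\ne x_j\}|$. By (12), (6) and (7),
$$\frac1{16Q^2N^2}\sum_jx_jn_j\le\Delta<\frac1N\sum_jd_j(z_j-\bar\beta+2\eta)\le\frac{4\gamma}N\sum_jx_j.$$
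For the last inequality, terms with $x_j=0$ are nonpositive because $z_j=z-\gamma$. In the other terms, $d_j\le2x_j$ and the bracket is at most $2\gamma$. Hence
$$\sum_jx_jn_j<64Q^{-8}N\sum_jx_j.\tag{13}$$

Some positive value is therefore shared by all but at most $64Q^{-8}N$ main alternatives, so it occurs in every class. In class $0$, each $x_i$ is an integer at most $Q$ or equals $1/\kappa$. In class $m$, each is at most $1$ or equals $1/(\kappa Q)$. The common value must be $1$.

Call $i$ *good* if $x_i=1$ and *bad* otherwise. Put
$$f=\frac1N\sum_{i\text{ bad}}(1+x_i).$$
Every bad $i$ has $n_i\ge N/2$. So (13) and the bound on the number of bad alternatives give $f=O(Q^{-8})$. In particular, $\bar d=O(1)$. Every good $i$ has
$$a(T_i)=s_i,\qquad z_i=z,\qquad d_i=w_i+O(Q^{-48}).$$

*Step 2: the first-order term.* Compare the right side of (7) with
$$F_1^*=\frac1N\sum_jw_j(z-\bar\beta)-\frac1{4N^2}\sum_{i<j}|w_i-w_j|.$$
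The first sums differ by $O(\gamma f+Q^{-48})$. Pairs of good alternatives contribute equally to the second sums, up to $O(Q^{-48})$. Pairs containing a bad alternative contribute $O(Q^{-19}f)$ to the second sum in $F_1^*$. By (12), they contribute at least $f/(32Q^2)$ to $\Delta$, which dominates both errors involving $f$. Thus
$$F_1\le F_1^*+O(Q^{-48}).\tag{14}$$

*Step 3: the second-order term.* The good alternatives already appear by increasing class, because $\delta\gg Q^{-48}$. Moving only bad alternatives produces a class order and changes each good $\beta_j$ by $O(f)$. Denote the new numbers by $\beta_j^*$.

Pairs containing a bad alternative contribute $O(f)$ to both $F_2$ and $F_2^*$. Applying (9) to $E_i\cap E_j$ for the other pairs gives
$$F_2\le F_2^*+O(Q^{-8})-\frac1{N^2}\sum_{\substack{i<j\\ i,j\text{ good}}}(\beta_j^*-z)\frac{w_iw_j}{s_is_j}\,a(T_i\setminus T_j).$$
If $j$ is in class $m$, then $T_j$ contains every coin and the term vanishes. Otherwise $\beta_j^*\ge7/8$, so $\beta_j^*-z\ge1/9$. Every term is therefore nonnegative, and each pair with $T_i\not\subseteq T_j$ contributes at least $1/(9Q^2)$ to the sum.

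Each class has at least $N/(8m)$ good members. Choose one from each class, uniformly and independently. Since (4) has no solution, the sets of some consecutive pair always fail to be nested. By the union bound, there are at least $(N/(8m))^2$ such pairs in total. Hence
$$F_2\le F_2^*-\Omega(Q^{-4}).$$
Combining this with (6), (8) and (14) gives
$$\frac{\Gamma}{\eta\kappa}\le\eta Q^{-5}-\Omega(\eta Q^{-4})+O(Q^{-48})<0,$$
a contradiction. ∎

*Proof of Theorem 2.* We first choose $N'$. Without pads, $W\le1+2\eta<1/\alpha$. Each pad raises $W$ by at most $1/N$. With $N_{\max}=3N\lceil\log_2N\rceil$ pads,
$$W\ge(N^3/2-2)\Pr[\text{some jackpot}]+\Pr[\text{no jackpot, some live pad}]\ge2-O(N^{-3}).$$
Let $N'\le N_{\max}$ be least with $\alpha W\ge1$, or let $N'=N_{\max}$ if there is none. Set $c_{\rm Del}=\alpha W$. Since $\alpha\ge1/2$,
$$1-O(N^{-3})\le c_{\rm Del}\le1+1/N.$$
The instance is computable in polynomial time, and $n=O(N\log N)$.

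Every alternative has $\mu_i\le c_i$. In a direct policy, the decision to inspect $i$ or to select it uninspected is independent of $X_i$. Inspected alternatives therefore make a nonpositive net contribution, and
$$\mathrm{DIR}=\mu\in[1/(2N),\,3/N].$$

If a partition exists, Lemma 9 gives $\mathrm{OPT}\ge Q^{-116}$. Every direct policy then has ratio at least $NQ^{-116}/3>n^{1-\varepsilon}$.

If no partition exists, Lemma 11 shows that every delegating mechanism earns at most $O(N^{-3})$ after the fee. This is less than $\mathrm{OPT}/n$.

An $n^{1-\varepsilon}$-approximate mechanism therefore delegates if and only if a partition exists. ∎

## 5 Concluding Remarks

Unless P = NP, DCIC with a fixed rational $\alpha=c_{\rm Del}/W$ has a polynomial-time constant approximation exactly when $\alpha\notin[1/2,1)$. The inverse-polynomial gap in Lemmas 9 and 11 also rules out an FPTAS for the optimal value under costless delegation.

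We do not know whether $7/4$ is optimal, and a PTAS for $\alpha<1/2$ remains possible. Theorem 1 uses additive inspection costs, whereas the ratio $3$ of HKMS also covers monotone set costs. Our reduction uses the model's restriction to deterministic mechanisms, so the randomized problem remains open.

## A Remaining Proofs

### A.1 Proof of Proposition 3

We approximate $\mathrm{DEL}$ with an additive error of at most twice the value of a direct policy. Such an error survives subtraction of the fee.

**A direct policy.** Let $e_i(u)=\mathbb E(X_i-u)^+$. Let $t$ be the least $u\ge\mu$ satisfying
$$\max_j\Big[e_j(u)+\sum_{i\ne j}(e_i(u)-c_i)^+\Big]\le u.$$
The functions involved are piecewise linear, so $t$ is computable in polynomial time. Write $e_i=e_i(t)$ and $O_i=\max(A_i,I_i)$. Every run satisfies
$$\sum_i\big(e_iO_i-c_iI_i(1-A_i)\big)\le t.\tag{15}$$
In a direct policy, $O_i$ is independent of $X_i$. Its payoff is at most $t+\sum_i((X_i-t)^+O_i-c_iI_i)$, so (15) gives $\mathrm{DIR}\le2t$.

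Some direct policy has value at least $t$. This is clear if $t=\mu$. Otherwise equality holds in the definition of $t$ for some $j$. Inspect the alternatives $i\ne j$ with $e_i>c_i$ in turn, and accept the first with $X_i>t$. If there is none, an event of probability $q$, select $j$ uninspected. The value is at least
$$(1-q)t+q\sum_{i\ne j}(e_i-c_i)^++q\mu_j\ge t.$$

**An agent.** List all pairs $f=(i,x)$ with $x\in\operatorname{supp}X_i$ as $1,\dots,M$. Write $p_f=\Pr[X_i=x]$ and $z_f=x-c_i$.

In setting 2, sort the pairs by nondecreasing $z_f$. In setting 1, sort the alternatives by their largest net value, and list each alternative's pairs consecutively, lower first. A lower value is at most $\mu_i\le t$. In both settings:

* pairs with $z_f>t$ appear in nondecreasing order of $z_f$;
* the pairs of each alternative appear in increasing order of value;
* some admissible agent prefers earlier realized pairs to later ones.

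Put $\theta_{M+1}=\theta_M=t$, and define backwards
$$\delta_f=p_f(z_f-\theta_f)^+,\qquad\theta_{f-1}=\theta_f+\delta_f.$$
All sums over $f$ below range within $1,\dots,M$.

**The upper bound.** Fix a delegating mechanism and this agent. Let $T$ be the selected pair, or $M+1$ if there is none. Since $\theta_T=\theta_0-\sum_{f\le T}\delta_f$, the payoff is at most
$$\theta_0+\sum_i\big(\Xi_i-c_iI_i(1-A_i)\big),\qquad\Xi_i=(X_i-c_iI_i-\theta_T)A_i-\sum_{f\text{ of }i,\ f\le T}\delta_f.$$

Condition on $X_{-i}$ and let $\pi=\Pr[O_i=1\mid X_{-i}]$. Let $L$ be the first realized pair of another alternative that is attainable without $i$, or $M+1$ if there is none. Alternative $i$ can be selected only if its pair precedes $L$. Also, $O_i=0$ implies $T=L$. We show that $\Xi_i$ has conditional mean at most $\pi e_i$.

Suppose $i$ is not attainable without $i$. Put $\sigma=\sum_{f\text{ of }i,\,f<L}\delta_f\le e_i$. The first term of $\Xi_i$ has mean at most $\sigma$, and the subtracted term has mean at least $(1-\pi)\sigma$. The difference is at most $\pi e_i$.

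Suppose instead that $i$ is attainable without $i$. Let $F$ be the event that its pair precedes $L$. As in Observation 4, $F$ implies $O_i=1$. Moreover, $F$ is a lower set of values of $X_i$. The mean of $\Xi_i$ is therefore at most
$$\mathbb E[(X_i-t)^+\mathbf 1_F]\le e_i\Pr F\le\pi e_i.$$
Summing and using (15) gives $\mathrm{DEL}\le\theta_0+t$.

**A delegating mechanism.** Let the agent propose one alternative, or nothing. Inspect the proposal and accept its pair $f$ if $z_f>\theta_f$. Let $J$ be the first acceptable realized pair, with $J=M+1$ and $z_{M+1}=t$ if there is none.

Acceptable pairs are sorted by net value, so against any agent the expected payoff is at least $\mathbb Ez_J-t$. Furthermore,
$$\mathbb Ez_J-\theta_0=\sum_{f\text{ acceptable}}(z_f-\theta_f)\big(\Pr[J=f]-p_f\Pr[J\ge f]\big)\ge0.$$
Indeed, $\Pr[J=f]$ is $p_f$ times the probability that no other alternative realizes an earlier acceptable pair, and that probability is at least $\Pr[J\ge f]$. The mechanism thus has value at least $\theta_0-t$.

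Choosing the larger of our two guarantees earns at least $V=\max\{t,\theta_0-t-c_{\rm Del}\}$, whereas
$$\mathrm{OPT}\le\max\{2t,\ \theta_0+t-c_{\rm Del}\}\le3V.\qquad∎$$
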